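\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LC}{L_{\mathcal{C}}\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\emptyset}{\varnothing}

\title[Localization without local presentability or cellularity]{Left Bousfield localization without local presentability or cellularity}
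\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a cofibrantly generated semi-model category in which the domains of the generating cofibrations are compact with respect to cell complexes. We prove that the left Bousfield localization of $\M$ exists, as a semi-model category, at every set of morphisms, and also at every proper class of relative cell complexes with a bounded number of cells. It is a model category if $\M$ is a left proper model category. We do not assume local presentability, cellularity, cofibrancy of the domains of the generators, or any large cardinal axiom. The main tool is a small object argument that counts cells and ignores the size of the objects they are attached to. We give applications to arbitrary classes of homotopy epimorphisms, spaces, dg-categories, algebras over operads, and diagrams of model categories.
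\end{abstract}

\maketitle

\section{Introduction}

Left Bousfield localization is the standard way to impose new equivalences on a homotopy theory. Since Bousfield's work on homology localization \cite{Bou75}, it has been the source of most model structures for spectra, sheaves and higher categories. Given a model category $\M$ and a class of morphisms $\cC$, one asks for a structure $\LC$ on the same category, with the same cofibrations, in which $\cC$ has been inverted universally.

The classical existence theorems require $\cC$ to be a set, and $\M$ to be left proper and either combinatorial \cite{Bar10} or cellular \cite{Hir03}. Batanin and White \cite{BW} showed that left properness can be dropped if one accepts a semi-model structure. Their theorem applies to a combinatorial semi-model category whose generating cofibrations have cofibrant domains. It has since been extended in two directions. Henry \cite{Hen23} treats all combinatorial, and even all accessible, semi-model categories. These are still locally presentable. Carmona \cite[Theorem B]{Car22} treats cellular semi-model categories whose generating sets have cofibrant domains. Cellularity asks that the domains and codomains of the generating cofibrations be compact, that the domains of the generating trivial cofibrations be small relative to the cofibrations, and that cofibrations be effective monomorphisms.

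In these theorems $\cC$ is a set. Arbitrary classes can be handled in combinatorial settings under Vop\v{e}nka's principle \cite{CC06}. Under the weak Vop\v{e}nka principle, one obtains a right semi-model structure on a Quillen equivalent category \cite{CG24}.

We show that just one of the hypotheses above suffices: compactness of the \emph{domains} of the generating cofibrations. Roughly, this says that an attaching map meets a bounded number of cells (Definition \ref{defn:compact}). It holds in combinatorial, cellular and finitely generated (semi-)model categories. We also allow $\cC$ to be a proper class, provided that it is \emph{bounded}. This means that, for some cardinal $\mu$, each member is equivalent to the attachment of fewer than $\mu$ cells to a cofibrant object, which may be arbitrarily large. Every set is bounded.

\begin{theorem}\label{main}
Let $\M$ be a cofibrantly generated semi-model category whose generating cofibrations have compact domains, and let $\cC$ be a bounded class of morphisms. Then $\M$ carries a semi-model structure $\LC$ with the $\cC$-local equivalences as weak equivalences, the cofibrations of $\M$ as cofibrations, and the $\cC$-local objects as fibrant objects. Every left Quillen functor $\M\to\cN$ whose left derived functor inverts $\cC$ is also a left Quillen functor $\LC\to\cN$. Moreover:
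\begin{enumerate}
\item[(a)] If $\M$ is a left proper model category, then $\LC$ is a model category.
\item[(b)] If $\cC$ is a set, and the codomains of the generating cofibrations and the domains of the generating trivial cofibrations are compact as well, then $\LC$ is cofibrantly generated.
\end{enumerate}
\end{theorem}

All factorizations here are functorial. Theorem \ref{main} contains the main theorem of \cite{BW}, Carmona's cellular theorem, and the existence statements of Smith and Hirschhorn. To our knowledge, the statement for bounded classes is new even for simplicial sets. The theorem does not cover Henry's accessible structures that fail to be cofibrantly generated.

The localizations we construct need not be cofibrantly generated, even when $\cC$ has two elements (Examples \ref{ex:spaces} and \ref{ex:graphs}, each under a hypothesis consistent with ZFC). So the usual method, which looks for a set of generating trivial cofibrations, cannot prove Theorem \ref{main}. We use the following result instead. A \emph{$\lambda$-extension} is a relative cell complex with cofibrant domain and fewer than $\lambda$ cells.

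\begin{theorem}\label{main-soa}
Let $\M$ be a cofibrantly generated semi-model category and $\lambda$ a sufficiently large regular cardinal. Let $f:X\to Y$ have cofibrant domain, and let $\cK$ be an isomorphism-closed class of factorizations $X\to V\to Y$ of $f$ in which $X\to V$ is a cofibration. Suppose that, in the category of factorizations of $f$:
\begin{enumerate}
\item[K1] $X\in\cK$.
\item[K2] If $V_1\leftarrow V_0\to V_2$ is a span with $V_0\to V_1$ a cofibration and $V_0,V_2\in\cK$, then $V_1\in\cK$ if and only if $V_1\amalg_{V_0}V_2\in\cK$.
\item[K3] $\cK$ is closed under colimits of chains of cofibrations.
\end{enumerate}
Then there is a $T\in\cK$ such that every $\lambda$-extension $T\to U$ in $\cK$ has a retraction over $Y$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. We first apply Theorem \ref{main-soa} to the factorizations in which $X\to V$ is a local equivalence. This produces a local replacement $X\to R$. It does not produce a local fibration over a general $Y$, because a local equivalence $X\to Z$ may fail to decompose into small steps that are local equivalences. But it does decompose into small steps through \emph{rigid} objects, meaning objects $V$ for which $V\to R$ becomes a homotopy epimorphism after localization. Rigidity is what allows two locally trivial extensions of $X$ to be glued along $V$. We therefore apply Theorem \ref{main-soa} a second time, to the rigid objects that map to some locally trivial extension of $X$. Only at the end, by a retract argument, do we learn that the resulting $X\to T$ is a local equivalence.

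Several ingredients come from earlier work. In ordinary category theory, classes of morphisms of bounded relative size were studied by H\'ebert \cite{Heb04}. Ad\'amek, H\'ebert and Sousa \cite{AHS09} proved a small object argument for them in locally presentable categories, and Theorem \ref{main-soa} is a variation on that idea. Our bookkeeping for cell complexes is a form of Lurie's trees \cite[A.1.5]{Lur09} and of the fat small object argument \cite{MRV14}. A strengthened smallness condition on the domains of the generating cofibrations also appears in \cite{RR18}. The factorization we construct is a homotopical analogue of the one of Cassidy, H\'ebert and Kelly \cite{CHK85}, who obtain theirs by intersecting subobjects.

Section \ref{sec:prelim} collects definitions and standard facts. We prove Theorem \ref{main-soa} in Section \ref{sec:soa} and Theorem \ref{main} in Section \ref{sec:bousfield}. Section \ref{sec:applications} contains applications, among them the existence of localizations at arbitrary classes of homotopy epimorphisms.

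\section{Preliminaries}\label{sec:prelim}

Categories are locally small and come with chosen limits and colimits. A \emph{chain} is a diagram indexed by a nonzero ordinal that is continuous at limit ordinals. We write $\inj S$ for the class of morphisms with the right lifting property against $S$. We use the definition of semi-model category in \cite[Definition 2.1]{BW}, which goes back to \cite{Spi01,Bar10}.

\begin{definition}\label{defn:semi}
A \emph{semi-model category} is a bicomplete category with classes of weak equivalences, fibrations and cofibrations, subject to the following axioms.
\begin{enumerate}
\item[M1] A pullback of a fibration is a fibration.
\item[M2] Weak equivalences satisfy two out of three.
\item[M3] Each class contains the isomorphisms and is stable under composition and retracts.
\item[M4] Cofibrations lift against trivial fibrations, and trivial cofibrations with cofibrant domain lift against fibrations.
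\item[M5] There is a functorial (cofibration, trivial fibration) factorization of all morphisms, and a functorial (trivial cofibration, fibration) factorization of morphisms with cofibrant domain.
\end{enumerate}
It is \emph{cofibrantly generated} if the trivial fibrations are $\inj I$ and the fibrations are $\inj J$ for sets $I$ and $J$, where the domains of $I$ are small relative to $I$-cell, and the domains of $J$ are small relative to morphisms in $J$-cell with cofibrant domain. A left adjoint is \emph{left Quillen} if its right adjoint preserves fibrations and trivial fibrations.
\end{definition}

From now on, $\M$ is a cofibrantly generated semi-model category with generating sets $I$ and $J$. Every morphism factors as a relative $I$-cell complex followed by a trivial fibration. Hence every cofibration is a retract, under its domain, of a relative $I$-cell complex. A pushout of a member of $J$ to a cofibrant object is a trivial cofibration \cite[Lemma 2.2]{BW}.

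We use the following standard properties of homotopy function complexes. See \cite{Hir03} for model categories and \cite{Spi01,Bar10,BW} for semi-model categories. Let $W$ be fibrant.
\begin{enumerate}
\item[F1] $\map(-,-)$ is homotopy invariant, and $\pi_0\map(-,-)$ is the set of morphisms in $\Ho\M$. The morphisms inverted in $\Ho\M$ are the weak equivalences.
\item[F2] On cofibrant objects, $\map(-,W)$ takes pushouts along cofibrations to homotopy pullbacks, and colimits of chains of cofibrations to homotopy limits.
\item[F3] If $g$ is a cofibration between cofibrant objects, then $W$ is injective with respect to $g$ if and only if $\pi_0\map(g,W)$ is surjective.
\item[F4] For a Quillen pair $(F,G)$ and cofibrant $A$, there is a natural equivalence $\map(FA,W)\simeq\map(A,GW)$.
\end{enumerate}

Let $\cC$ be a class of morphisms. An object $W$ is \emph{$\cC$-local} if it is fibrant and $\map(g,W)$ is a weak equivalence for each $g\in\cC$. A morphism $h$ is a \emph{$\cC$-local equivalence} if $\map(h,W)$ is a weak equivalence for each such $W$. We often say just ``local''. A \emph{$\cC$-trivial cofibration} is a cofibration \emph{with cofibrant domain} that is a local equivalence.

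For a cofibration $g:A\to B$ between cofibrant objects, let $\nabla g$ be the first factor in any factorization of the codiagonal $B\amalg_AB\to B$ as a cofibration followed by a weak equivalence.

\begin{lemma}\label{lemma:local}
Let $\cC$ be a class of cofibrations between cofibrant objects.
\begin{enumerate}
\item Local equivalences include the weak equivalences, satisfy two out of three, and are closed under retracts. A local equivalence between local objects is a weak equivalence.
\item Consider a span of cofibrant objects in which one leg is a cofibration. If either leg is a local equivalence, so is its pushout along the other. Transfinite compositions of $\cC$-trivial cofibrations are $\cC$-trivial.
\item The morphisms $\nabla^ng$, for $g\in\cC$ and $n\ge0$, are $\cC$-trivial cofibrations. A fibrant object injective with respect to all of them is local. A local object is injective with respect to all $\cC$-trivial cofibrations.
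\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from F1 and the Yoneda lemma, and (2) follows from F2. By F2, $\map(\nabla g,W)$ is the homotopy diagonal of $\map(g,W)$. A map of spaces is a weak equivalence if and only if it and all its iterated homotopy diagonals are surjective on $\pi_0$. So (3) follows from F3.
\end{proof}

Cofibrations need not be monomorphisms, so we must record where each cell is attached.

\begin{definition}\label{defn:complex}
A \emph{complex} $Z$ on a cofibrant object $X$ consists of a well-ordered set $E$ of \emph{cells} and, recursively for $e\in E$, a morphism $A_e\to B_e$ in $I$, a closed set $s(e)$ of predecessors of $e$, and an attaching map $A_e\to Z_{s(e)}$. Here $S\subseteq E$ is \emph{closed} if $s(e)\subseteq S$ for all $e\in S$, and $Z_S$ is obtained from $X$ by attaching the cells of $S$ in order. We write $Z$ for $Z_E$. The complex is \emph{$\lambda$-good} if $|s(e)|<\lambda$ for all $e$.
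\end{definition}

Every relative $I$-cell complex with cofibrant domain is a complex, with $s(e)$ the set of all predecessors of $e$. Unions and intersections of closed sets are closed. A morphism out of $Z_S$ is a morphism out of $X$ together with morphisms out of the $B_e$, for $e\in S$, compatible with the attaching maps. It follows that $S\mapsto Z_S$ takes directed unions to colimits, and that
\[
Z_{S\cup S'}=Z_S\amalg_{Z_{S\cap S'}}Z_{S'}.
\]
For closed sets $S\subseteq S'$, the object $Z_{S'}$ is a complex on $Z_S$ with cells $S'\setminus S$. A complex on $X$ can be pushed out along any morphism from $X$ to a cofibrant object. Both operations preserve $\lambda$-goodness. In a $\lambda$-good complex with $\lambda$ regular, the closed sets of size less than $\lambda$ form a $\lambda$-directed family with union $E$.

\begin{definition}\label{defn:compact}
Let $\kappa$ be a regular cardinal. An object $A$ is \emph{$\kappa$-compact} if
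\[
\colim_{S\in\cD}\Hom(A,Z_S)\to\Hom(A,Z)
\]
is bijective for every complex $Z$ and every $\kappa$-directed family $\cD$ of closed sets with union $E$. It is \emph{compact} if it is $\kappa$-compact for some $\kappa$.
\end{definition}

The $\kappa$-compact objects are closed under retracts and under colimits of size less than $\kappa$. If $A$ is $\kappa$-compact and $\lambda\ge\kappa$ is regular, then $\Hom(A,-)$ preserves colimits of $\lambda$-indexed chains of relative $I$-cell complexes between cofibrant objects.

\begin{proposition}\label{prop:compact}
An object $A$ is compact in each of the following cases.
\begin{enumerate}
\item $A$ is presentable.
\item $A$ is \emph{finite}, meaning that $\Hom(A,-)$ preserves colimits of all chains of relative $I$-cell complexes between cofibrant objects.
\item $A$ is compact relative to $I$ in the sense of \cite[Definition 10.8.1]{Hir03}, and cofibrations with cofibrant domain are monomorphisms.
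\end{enumerate}
\end{proposition}

\begin{proof}
Case (1) is clear. For (2), take $\kappa=\omega$ and induct on $|\cD|$. A finite directed family has a largest member. An infinite one is the union of a chain of directed subfamilies $\cD_\beta$ of smaller size \cite[Lemma 1.6]{AR94}, and we apply finiteness to the chain $Z_{\bigcup\cD_\beta}$.

In case (3), there is a cardinal $\gamma$ such that every $A\to Z$ factors through a subcomplex, in Hirschhorn's sense, with at most $\gamma$ cells. Take $\kappa>\gamma$. These cells lie in some $S\in\cD$. Since $Z_S\to Z$ is a monomorphism, the subcomplex maps to $Z_S$ over $Z$, by induction on its cells. This proves surjectivity, and injectivity holds because each $Z_S\to Z$ is a monomorphism.
\end{proof}

The next lemma is our version of \cite[Theorem 4.11 and Lemma 4.19]{MRV14}.

\begin{lemma}\label{lemma:descent}
Suppose the domains of $I$ are $\kappa$-compact, and $\lambda\ge\kappa$ is regular. Let $Z$ be a $\lambda$-good complex, possibly with no cells, and let $Z\to U$ be a relative $I$-cell complex.
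\begin{enumerate}
\item The complex $Z$ extends to a $\lambda$-good complex $U$, whose new cells are those of $Z\to U$ in their given order.
\item If $Z\to U$ is a $\lambda$-extension, then it is the pushout of a $\lambda$-extension $Z_S\to U'$, for some closed set $S$ with $|S|<\lambda$. The same then holds for every larger closed set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), proceed cell by cell. Each new attaching map factors through a closed set of size less than $\lambda$, which we take as $s(e)$. For (2), let $E$ be the old cells and $E'$ the new ones. Put $S=E\cap\bigcup_{e\in E'}s(e)$. Then $S\cup E'$ is closed and $U=Z\amalg_{Z_S}U_{S\cup E'}$.
\end{proof}

\begin{definition}
A class $\cC$ is \emph{bounded} if there is a cardinal $\mu$ such that each member of $\cC$ is isomorphic, as an arrow of $\Ho\M$, to a $\mu$-extension.
\end{definition}

Replacing the members of $\cC$ by these $\mu$-extensions does not change the local objects. So we assume from now on that a bounded class consists of $\mu$-extensions.

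\section{A small object argument for bounded extensions}\label{sec:soa}

In this section we prove Theorem \ref{main-soa}, in a form that includes naturality, and use it to construct local replacements.

\begin{theorem}\label{thm:soa}
Let $\lambda$ be a regular cardinal such that, for each domain $A$ of $I$, the functor $\Hom(A,-)$ preserves colimits of $\lambda$-indexed chains of relative $I$-cell complexes between cofibrant objects. Let $f:X\to Y$ and $\cK$ be as in Theorem \ref{main-soa}. Then there is a $T\in\cK$ such that:
\begin{enumerate}
\item $X\to T$ is a transfinite composition of $\lambda$-extensions between members of $\cK$;
\item every $\lambda$-extension $T\to U$ in $\cK$ has a retraction over $Y$.
\end{enumerate}
Suppose further that $f_d:X_d\to Y_d$ depends functorially on an object $d$ of some category, with a class $\cK_d$ as above for each $d$, and that
\begin{enumerate}
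\item[K4] for each $d\to d'$ and $V\in\cK_d$, the pushout $X_{d'}\amalg_{X_d}V$ lies in $\cK_{d'}$.
\end{enumerate}
Then the factorization $X_d\to T_d\to Y_d$ is functorial in $d$.
\end{theorem}

\begin{proof}
For $V\in\cK$, consider all data of the following kind: a sequence of fewer than $\lambda$ successive attachments of members of $I$, with composite $V\to U$, and an extension of $V\to Y$ to $U$ for which $U\in\cK$. These data form a set, because $I$ is a set and $\M$ is locally small. Let $GV$ be the coproduct under $V$ of all these objects $U$. After well-ordering the index set, $V\to GV$ is a transfinite composition of pushouts of the morphisms $V\to U$. All its stages lie in $\cK$, by K2 and K3. Define a chain by $T_0=X$ and $T_{\alpha+1}=GT_\alpha$, and put $T=T_\lambda$. Then $T\in\cK$, and (1) holds.

Let $T\to U$ be a $\lambda$-extension in $\cK$. We claim it is the pushout of a $\lambda$-extension $T_\alpha\to V$ for some $\alpha<\lambda$. We lift the cells one at a time. Suppose an initial segment of them has been lifted to $T_\alpha\to V'$. The corresponding stage of $U$ is the colimit of the chain $T_\beta\amalg_{T_\alpha}V'$, for $\alpha\le\beta<\lambda$, whose morphisms are relative $I$-cell complexes. So the next attaching map factors through a term of this chain. At limit steps we push out to the supremum of the ordinals used so far, which is less than $\lambda$ by regularity. This proves the claim.

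Regard $V$ as an object over $Y$ through $U$. Since $T_\alpha$, $T$ and $U=T\amalg_{T_\alpha}V$ lie in $\cK$, so does $V$, by K2. Hence $T_\alpha\to V$ is one of the extensions used to form $T_{\alpha+1}$. The morphism $V\to T_{\alpha+1}\to T$ induces the retraction required in (2).

For naturality, let $V\in\cK_d$ and $V'\in\cK_{d'}$, and let $V\to V'$ be compatible with $f_d\to f_{d'}$. Pushing out the attaching maps takes a datum $V\to U$ to a datum $V'\to V'\amalg_VU$. Indeed, $V'\amalg_VU$ is the pushout of
\[
X_{d'}\amalg_{X_d}U\leftarrow X_{d'}\amalg_{X_d}V\to V',
\]
so it lies in $\cK_{d'}$ by K4 and K2. Sending each cell to the corresponding cell defines $GV\to GV'$, compatibly with identities and composition. By induction each $T_\alpha$ is functorial.
\end{proof}

\emph{For the rest of this section and throughout the next, the domains of $I$ are $\kappa$-compact and $\cC$ is bounded.} We first bound the size of mapping cylinders.

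\begin{lemma}\label{lemma:cylinder}
For each infinite cardinal $\mu$ there is a cardinal $\mu^*\ge\mu$ with the following property. If $X\to U$ and $X\to U'$ are $\mu$-extensions, then every morphism $U\to U'$ under $X$ factors as a $\mu^*$-extension followed by a weak equivalence.
\end{lemma}

\begin{proof}
We may assume that $\mu\ge\kappa$ is regular. Up to isomorphism there is only a set of pairs of $\mu$-extensions $\emptyset\to C\to D$. For each one, factor the codiagonal as a relative $I$-cell complex $D\amalg_CD\to D'$ followed by a trivial fibration. Choose $\mu^*\ge\mu$ so that all of these are $\mu^*$-extensions.

The cofibrant object $X$ is a retract of a $\mu$-good complex $X'$ on $\emptyset$. So $X\to U$ is a pushout of $X'\to X'\amalg_XU$, and hence, by Lemma \ref{lemma:descent}, of some $C\to D$ as above. Put $H=X\amalg_CD'$. The codiagonal of $X\to U$ factors through the $\mu^*$-extension $U\amalg_XU\to H$. Each end $U\to H$ is a trivial cofibration, being a pushout of an end $D\to D'$. Glue $U'$ to the second end. Then
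\[
U\to U\amalg_XU'\to H\amalg_UU'
\]
is a $\mu^*$-extension. The projection $H\amalg_UU'\to U'$ is a retraction of a trivial cofibration, so it is a weak equivalence.
\end{proof}

\begin{lemma}\label{lemma:lambda}
There is an uncountable regular cardinal $\lambda\ge\kappa$ such that:
\begin{enumerate}
\item If $W\to U$ attaches one cell to a cofibrant object, then every retraction $U\to W$ factors as a $\lambda$-extension followed by a weak equivalence.
\item Suppose $W$ is cofibrant, $Y$ is local, and $p:W\to Y$ has the right lifting property against all $\cC$-trivial $\lambda$-extensions. Then $p$ is a fibration and $W$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\mu_0\ge\kappa$ so that $\cC$ consists of $\mu_0$-extensions, and so that each member of $J$ is a retract, under its domain, of a relative $I$-cell complex with fewer than $\mu_0$ cells. Put $\mu_{n+1}=\mu_n^*$, and let $\lambda>\sup_n\mu_n$ be regular. Then (1) is a case of Lemma \ref{lemma:cylinder}.

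For (2), let $W\to P$ be a pushout of a member of $J$. We show that it is a retract of a $\cC$-trivial $\lambda$-extension, which implies $p\in\inj J$. There is a $\mu_0$-extension $W\to U$ with morphisms $i:P\to U$ and $r:U\to P$ under $W$ such that $ri=1$. Put $U_0=U$ and $q_0=1$. Given a $\mu_n$-extension $W\to U_n$ and $q_n:U_n\to U$, factor $irq_n$ as a $\mu_{n+1}$-extension $U_n\to U_{n+1}$ followed by a weak equivalence $q_{n+1}$.

The colimit $U_\infty$ is a $\lambda$-extension of $W$. The morphisms $rq_n$ induce a morphism $U_\infty\to P$, with section $P\to U_0\to U_\infty$. For fibrant $N$, the space $\map(U_\infty,N)$ is the homotopy limit of the tower obtained by applying $\map(-,N)$ to
\[
U\xrightarrow{r}P\xrightarrow{i}U\xrightarrow{r}P\xrightarrow{i}\cdots,
\]
by F2 and cofinality of the copies of $U$. The copies of $P$ are also cofinal, and they form a constant tower. So $U_\infty\to P$ is a weak equivalence. As $W\to P$ is a weak equivalence, so is $W\to U_\infty$.

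Thus $p$ is a fibration and $W$ is fibrant. For $g\in\cC$, Lemma \ref{lemma:cylinder} lets us choose $\nabla^ng$ to be a $\mu_n$-extension. Both $p$ and $Y\to\ast$ lift against it, so $W$ is local by Lemma \ref{lemma:local}(3).
\end{proof}

We fix this cardinal $\lambda$, and call a set \emph{small} if it has fewer than $\lambda$ elements.

\begin{corollary}\label{cor:replacement}
Morphisms $X\to Y$ with $X$ cofibrant and $Y$ local have a functorial factorization $X\to W\to Y$, where $X\to W$ is a transfinite composition of $\cC$-trivial $\lambda$-extensions, $W\to Y$ is a fibration, and $W$ is local. In particular, for cofibrant $X$ there is a natural $\cC$-trivial cofibration $X\to RX$ with $RX$ local.
\end{corollary}

\begin{proof}
Let $\cK$ consist of the factorizations in which $X\to V$ is a $\cC$-trivial cofibration. Conditions K1--K4 follow from Lemma \ref{lemma:local}. In K2, for instance, $V_0\to V_2$ is a local equivalence, and hence so is $V_1\to V_1\amalg_{V_0}V_2$. Let $W$ be the object given by Theorem \ref{thm:soa}. A lifting problem for a $\cC$-trivial $\lambda$-extension against $W\to Y$ is solved by pushing out to $W$ and retracting. Now apply Lemma \ref{lemma:lambda}(2). For the last claim, take $Y=\ast$.
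\end{proof}

\begin{remark}\label{rem:nocompact}
If $\M$ is a model category and $\cC$ is a set, then Lemma \ref{lemma:lambda}(2) holds for large $\lambda$ without any compactness. Indeed, $J$ can be chosen to consist of relative $I$-cell complexes, and the $\nabla^ng$ form a set. So Corollary \ref{cor:replacement} holds for every set of morphisms in every cofibrantly generated model category.
\end{remark}

\section{Left Bousfield localization at bounded classes}\label{sec:bousfield}

In this section we prove Theorem \ref{main}. It is the combination of Theorems \ref{thm:exists}, \ref{thm:universal}, \ref{thm:proper} and \ref{thm:cofgen}. A \emph{$\cC$-fibration} is a fibration of $\M$ with the right lifting property against all $\cC$-trivial cofibrations.

\begin{theorem}\label{thm:exists}
The $\cC$-local equivalences, the $\cC$-fibrations and the cofibrations of $\M$ form a semi-model structure $\LC$. Its fibrant objects are the $\cC$-local objects.
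\end{theorem}

The difficulty lies in the second half of M5, for which we need four lemmas. In them we fix a cofibrant local object $R$ and work in $\M/R$. Call an object $Z$ over $R$ \emph{acyclic} if it is cofibrant and $Z\to R$ is a local equivalence. A morphism between acyclic objects is a local equivalence. Acyclic objects are closed under retracts and under colimits of chains of cofibrations.

\begin{lemma}\label{lemma:complete}
If $Z$ is acyclic and $Z\to U$ is a $\lambda$-extension over $R$, then there is a $\lambda$-extension $U\to U'$ over $R$ with $U'$ acyclic.
\end{lemma}

\begin{proof}
Suppose first that $Z\to U$ has one cell. Factor $Z\to W\to R$ as in Corollary \ref{cor:replacement}. Then $W\to R$ is a fibration and a local equivalence between local objects, so it is a trivial fibration. Also $Z\to W$ is the composite of a chain of $\lambda$-extensions $W_\beta\to W_{\beta+1}$ between acyclic objects. Let $E_\beta$ be the set of cells of $W_\beta\to W_{\beta+1}$. Make $W$ a $\lambda$-good complex on $Z$ by Lemma \ref{lemma:descent}. Call a closed set \emph{full} if it is a union of sets $E_\beta$. Every small set of cells lies in a small full set: alternate $\omega$ times between taking the closure and adding each $E_\beta$ that is met.

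We claim that $W_S$ is acyclic when $S$ is full. Put $S_\beta=S\cap\bigcup_{\gamma<\beta}E_\gamma$. We show by induction that each $W_{S_\beta}$ is acyclic. Only the successor steps with $E_\beta\subseteq S$ need an argument. There $W_{S_{\beta+1}}\to W_{\beta+1}$ is the pushout of the local equivalence $W_{S_\beta}\to W_\beta$ along a cofibration, so Lemma \ref{lemma:local}(2) applies.

Lift $U\to R$ to a morphism $U\to W$ under $Z$. This gives a retraction $W\amalg_ZU\to W$ over $R$. By Lemma \ref{lemma:lambda}(1), there is a $\lambda$-extension $W\amalg_ZU\to Q$ over $R$ with $Q$ acyclic. Now $W\amalg_ZU$ is a $\lambda$-good complex on $U$. By Lemma \ref{lemma:descent}(2), our extension is the pushout of a $\lambda$-extension $W_S\amalg_ZU\to U'$ with $S$ small and full. Then $U\to U'$ is a $\lambda$-extension, and $Q=W\amalg_{W_S}U'$. Since $W_S\to W$ is a local equivalence, so is $U'\to Q$. Hence $U'$ is acyclic.

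In general, let $U_e$, for $e\le\gamma<\lambda$, be the stages of $Z\to U$. We build a chain of acyclic objects $U'_e$ with compatible morphisms $U_e\to U'_e$. Start with $U'_0=Z$, and use the case of one cell to choose a $\lambda$-extension $U'_e\amalg_{U_e}U_{e+1}\to U'_{e+1}$. The morphism $U\to U'_\gamma$ is the composite of the chain $U\amalg_{U_e}U'_e$, whose steps are pushouts of these $\lambda$-extensions. Since $\lambda$ is regular, it is a $\lambda$-extension.
\end{proof}

\begin{lemma}\label{lemma:independent}
Let $V$ be a cofibrant object over $R$. Choose a cofibration $V\to W$ and a morphism $V\to Z$ over $R$, with $W$ and $Z$ acyclic. Whether $Z\amalg_VW$ is acyclic does not depend on these choices.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:local}(2), $Z\amalg_VW\to R\amalg_VW$ is a local equivalence, so the choice of $Z$ is immaterial. If $V\to W'$ is a second cofibration to an acyclic object, then $W'\amalg_VW$ maps by local equivalences to both $R\amalg_VW$ and $W'\amalg_VR$.
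\end{proof}

Such choices always exist, as one sees by factoring $V\to R$. We call $V$ \emph{rigid} if $Z\amalg_VW$ is acyclic. Taking $Z=W=V$ shows that acyclic objects are rigid.

\begin{lemma}\label{lemma:rigid}
Rigid objects have the following closure properties.
\begin{enumerate}
\item Let $V_1\leftarrow V_0\to V_2$ be a span over $R$, with $V_0\to V_1$ a cofibration and $V_0,V_2$ rigid. Then $V_1$ is rigid if and only if $V_3=V_1\amalg_{V_0}V_2$ is rigid.
\item The colimit of a chain of cofibrations between rigid objects is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose cofibrations $V_0\to W_0$ and $V_i\amalg_{V_0}W_0\to W_i$, for $i=1,2$, with acyclic codomains. Put $W_3=W_1\amalg_{W_0}W_2$. It is acyclic, because $W_0\to W_1$ is a $\cC$-trivial cofibration. The composite $V_3\to V_1\amalg_{V_0}W_2\to W_3$ is a cofibration. Put $D_i=R\amalg_{V_i}W_i$, so that $V_i$ is rigid exactly when $D_i$ is acyclic. Then $D_3=D_1\amalg_{D_0}D_2$. The morphism $D_0\to D_1$ is a pushout of $V_1\amalg_{V_0}W_0\to W_1$, hence a cofibration, and $D_0\to D_2$ is a local equivalence. So $D_1\to D_3$ is a local equivalence.

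For (2), let $V_\beta$ be the chain. Build a chain of acyclic objects $W_\beta$ by choosing cofibrations $V_0\to W_0$ and $V_{\beta+1}\amalg_{V_\beta}W_\beta\to W_{\beta+1}$. Each $V_\beta\to W_\beta$, and also their colimit, is a transfinite composition of pushouts of these cofibrations. The objects $R\amalg_{V_\beta}W_\beta$ form a chain of cofibrations between acyclic objects, so their colimit is acyclic.
\end{proof}

The next lemma takes the place of the Bousfield--Smith cardinality argument.

\begin{lemma}\label{lemma:key}
Let $V$ be rigid, and let $Z$ be an acyclic $\lambda$-good complex on $V$, over $R$. Then each cell $e$ of $Z$ lies in a small closed set $S$ such that $Z_S$ is rigid.
\end{lemma}

\begin{proof}
We construct small closed sets $S_0\subseteq S_1\subseteq\cdots$ and cofibrations $Z_{S_n}\to W_n$ over $R$, such that $W_n$ is acyclic and
\[
P_n=Z\amalg_{Z_{S_n}}W_n
\]
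is a $\lambda$-extension of an acyclic object. Let $S_0=\emptyset$, and let $V\to W_0$ be any cofibration to an acyclic object. Since $V$ is rigid, $P_0$ is itself acyclic.

Given $S_n$ and $W_n$, use Lemma \ref{lemma:complete} to choose a $\lambda$-extension $P_n\to P'_n$ with $P'_n$ acyclic. The object $P_n$ is a $\lambda$-good complex on $W_n$, whose cells are those of $Z$ outside $S_n$. By Lemma \ref{lemma:descent}(2), there are a small closed set $S_{n+1}\supseteq S_n\cup\{e\}$ and a $\lambda$-extension
\[
Z_{S_{n+1}}\amalg_{Z_{S_n}}W_n\to W'_n
\]
whose pushout is $P_n\to P'_n$. Thus $P'_n=Z\amalg_{Z_{S_{n+1}}}W'_n$, and $W'_n$ lies over $R$. Now $W'_n$ is a $\lambda$-extension of the acyclic object $W_n$. A second use of Lemma \ref{lemma:complete} gives a $\lambda$-extension $W'_n\to W_{n+1}$ with $W_{n+1}$ acyclic. Its pushout $P'_n\to P_{n+1}$ is a $\lambda$-extension. This completes the inductive step.

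Put $S=\bigcup_nS_n$ and $W=\colim_nW_n$. Then $S$ is small and $W$ is acyclic. The morphism $Z_S\to W$ is a cofibration, because it is the composite of the cofibrations
\[
Z_S\to Z_S\amalg_{Z_{S_0}}W_0\to Z_S\amalg_{Z_{S_1}}W_1\to\cdots.
\]
Finally, $Z\amalg_{Z_S}W=\colim_nP_n=\colim_nP'_n$ is the colimit of a chain of cofibrations between acyclic objects. So $Z_S$ is rigid.
\end{proof}

\begin{proposition}\label{prop:factor}
Morphisms with cofibrant domain factor functorially as a $\cC$-trivial cofibration followed by a $\cC$-fibration.
\end{proposition}

\begin{proof}
Let $f:X\to Y$ have cofibrant domain, and let $X\to R=RX$ be as in Corollary \ref{cor:replacement}. We work with factorizations of the induced morphism $X\to Y\times R$. These are in particular objects over $R$. Let $\cK$ consist of the factorizations $V$ such that $X\to V$ is a cofibration, $V$ is rigid, and there is a morphism $V\to Z$ \emph{over $Y\times R$} with $Z$ acyclic. By factoring, we can always take $V\to Z$ to be a relative $I$-cell complex. We check the hypotheses of Theorem \ref{thm:soa}.

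Condition K1 holds because $X$ is acyclic.

In K2, rigidity is handled by Lemma \ref{lemma:rigid}(1). If the pushout maps to an acyclic object, then so does $V_1$. Conversely, let $V_1\to Z_1$ and $V_2\to Z_2$ be cofibrations to acyclic objects. The pushout maps to $Z_1\amalg_{V_0}Z_2$, which is acyclic because $V_0$ is rigid.

In K3, rigidity is handled by Lemma \ref{lemma:rigid}(2). Given a chain $V_\beta$ of cofibrations in $\cK$, choose cofibrations $V_\beta\to Z'_\beta$ to acyclic objects. Define a chain by $Z_0=Z'_0$ and $Z_{\beta+1}=Z_\beta\amalg_{V_\beta}Z'_{\beta+1}$. It is a chain of cofibrations, and it receives a morphism from the chain $V_\beta$. Its terms are acyclic by induction, because each $V_\beta$ is rigid. Hence $\colim V_\beta$ maps to the acyclic object $\colim Z_\beta$.

For K4, take a morphism from $f$ to $f':X'\to Y'$. Let $V\in\cK$, with a cofibration $V\to Z$ to an acyclic object. Then $X\to Z$ and $X\to Z\amalg_VZ$ are $\cC$-trivial cofibrations. Write $V'$ and $Z'$ for the pushouts along $X\to X'$. Then $X'\to Z'$ and $X'\to Z'\amalg_{V'}Z'$ are $\cC$-trivial as well. So $Z'$ is acyclic and $V'$ is rigid over $RX'$.

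Theorem \ref{thm:soa} now gives a factorization $X\to T\to Y\times R$, functorial in $f$.

\emph{Claim. Every relative $I$-cell complex $T\to Z$ over $Y\times R$ with $Z$ acyclic has a retraction over $Y\times R$.}

Make $Z$ a $\lambda$-good complex on $T$. There is a chain of closed sets $S_\beta$, starting at $\emptyset$ and exhausting the cells, such that each $Z_{S_\beta}$ is rigid and each $S_{\beta+1}\setminus S_\beta$ is small. To build it, apply Lemma \ref{lemma:key} to $Z$ as a complex on $Z_{S_\beta}$ at successor steps, and Lemma \ref{lemma:rigid}(2) at limit steps. Each $Z_{S_\beta}$ maps to $Z$, so it lies in $\cK$.

We construct compatible retractions $r_\beta:Z_{S_\beta}\to T$, starting from $r_0=1$. Given $r_\beta$, push out along it to get a $\lambda$-extension
\[
T\to T\amalg_{Z_{S_\beta}}Z_{S_{\beta+1}}.
\]
Its codomain lies in $\cK$ by K2. So it has a retraction, which defines $r_{\beta+1}$. Taking colimits at limit steps proves the claim.

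Since $T\in\cK$, at least one such $T\to Z$ exists. Therefore $T$ is a retract of an acyclic object, and $X\to T$ is a $\cC$-trivial cofibration.

Now consider a lifting problem against $T\to Y\times R$ for a morphism $A\to B$ that is a $\cC$-trivial cofibration or a member of $J$. In both cases $T\to P=T\amalg_AB$ is a $\cC$-trivial cofibration. Factor it as a relative $I$-cell complex $T\to Z$ followed by a trivial fibration. The latter has a section $P\to Z$ under $T$. By the claim we obtain a lift $B\to P\to Z\to T$. So $T\to Y\times R$ is a $\cC$-fibration. The projection $Y\times R\to Y$ is one too, being a pullback of $R\to\ast$. Hence $X\to T\to Y$ is the desired factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exists}]
Axioms M1--M3 follow from Lemma \ref{lemma:local}(1) and the definition of the $\cC$-fibrations by a lifting property. The second half of M4 holds by definition, and the second half of M5 is Proposition \ref{prop:factor}.

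The first halves of M4 and M5 follow from those for $\M$, once we know that the two structures have the same trivial fibrations. Members of $\inj I$ are $\cC$-fibrations and local equivalences. Conversely, let $p:X\to Y$ be both. Choose a trivial fibration $q:QX\to X$ of $\M$ with $QX$ cofibrant, and factor $pq$ as a cofibration $j$ followed by $q'\in\inj I$. Then $j$ is a $\cC$-trivial cofibration and $pq$ is a $\cC$-fibration, so $pq$ is a retract of $q'$. Thus $p$ is a weak equivalence of $\M$, as well as a fibration of $\M$.

The description of the fibrant objects is Lemma \ref{lemma:local}(3).
\end{proof}

The identity $\M\to\LC$ is left Quillen by construction. Next comes its universal property.

\begin{theorem}\label{thm:universal}
Let $F:\M\to\cN$ be a left Quillen functor of semi-model categories whose left derived functor inverts $\cC$. Then $F:\LC\to\cN$ is left Quillen.
\end{theorem}

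\begin{proof}
The right adjoint $G$ preserves trivial fibrations, since these are unchanged. By F4, $G$ takes fibrant objects to local objects. Let $h$ be a $\cC$-trivial cofibration. By F4 again, $\map(Fh,W)$ is a weak equivalence for every fibrant $W$ in $\cN$. So $Fh$ is a trivial cofibration with cofibrant domain. If $p$ is a fibration of $\cN$, then $Gp$ lifts against $h$ by adjunction. Since $Gp$ is also a fibration of $\M$, it is a $\cC$-fibration.
\end{proof}

\begin{theorem}\label{thm:proper}
If $\M$ is a left proper model category, then $\LC$ is a model category.
\end{theorem}

\begin{proof}
Given $X\to Y$, take a functorial cofibrant replacement $QX\to X$, and factor $QX\to T\to Y$ by Proposition \ref{prop:factor}. Then factor $X\amalg_{QX}T\to Y$ in $\M$ as a trivial cofibration followed by a fibration $T'\to Y$. By left properness $T\to T'$ is a weak equivalence, so the cofibration $j:X\to T'$ is a local equivalence. In the model category $\M/Y$, the objects $T$ and $T'$ are fibrant and weakly equivalent. By F3, they are injective with respect to the same cofibrations between cofibrant objects. So $T'\to Y$ is a $\cC$-fibration. This is the missing factorization, and it is functorial.

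The morphism $j$ lifts against all $\cC$-fibrations, since it is a pushout of a $\cC$-trivial cofibration followed by a trivial cofibration of $\M$. If $X\to Y$ is a cofibration and a local equivalence, then $T'\to Y$ is a trivial fibration, so $X\to Y$ is a retract of $j$. This is the missing lifting axiom.
\end{proof}

We turn to cofibrant generation, under the following hypothesis.
\begin{enumerate}
\item[$(\dagger)$] The domains and codomains of $I$, and the domains of $J$, are compact.
\end{enumerate}
If the domains and codomains of $I$ are compact, then so is every cofibrant object. By Proposition \ref{prop:compact}, $(\dagger)$ therefore holds if $\M$ is combinatorial, or finitely generated in the sense of \cite{Hov99}, or cellular with the domains of $J$ cofibrant.

\begin{theorem}\label{thm:cofgen}
If $(\dagger)$ holds and $\cC$ is a set, then $\LC$ is cofibrantly generated.
\end{theorem}

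The proof rests on a form of the cardinality argument of \cite[Section 4.5]{Hir03} that does not use monomorphisms.

\begin{lemma}\label{lemma:cardinality}
Suppose $(\dagger)$ holds and $\cC$ is a set. There is an uncountable regular $\nu\ge\kappa$ with the following property. Let $Z$ be a $\nu$-good complex on $\emptyset$ with cells $E$, and let $E'$ be a closed set such that $Z_{E'}\to Z$ is $\cC$-trivial. Then any set of fewer than $\nu$ cells lies in a closed set $S$, with $|S|<\nu$, such that $Z_{S\cap E'}\to Z_S$ is $\cC$-trivial.
\end{lemma}

\begin{proof}
Let the objects in $(\dagger)$ be $\kappa'$-compact. Form a set $\Lambda$ from the $\nabla^ng$, for $g\in\cC$, and from all pushouts of members of $J$ to $\kappa'$-extensions of $\emptyset$. Replace each of these morphisms by the first factor of its ($I$-cell, $\inj I$) factorization, of which it is a retract. So $\Lambda$ consists of $\cC$-trivial relative $I$-cell complexes.

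A morphism from a domain of $J$ to a cofibrant object factors through a $\kappa'$-extension of $\emptyset$. Hence a member of $\inj\Lambda$ with cofibrant domain is a fibration. If its codomain is local, then so is its domain. Choose an uncountable regular $\nu\ge\kappa,\kappa'$ such that $\Lambda$ consists of $\nu$-extensions with $\nu$-compact domains. Quillen's small object argument for $\Lambda$ then applies to morphisms with cofibrant domain.

Use it to choose a relative $\Lambda$-cell complex $Z\to W$ with $W$ local. Use it again to factor $Z_{E'}\to W$ as a relative $\Lambda$-cell complex $Z_{E'}\to W'$ followed by $q\in\inj\Lambda$. Then $q$ is a fibration and a local equivalence between local objects. So it is a trivial fibration, and it has a section $t$ under $Z_{E'}$.

We make $W$ and $W'$ into $\nu$-good complexes extending $Z$ and $Z_{E'}$. For each $\Lambda$-cell, factor its attaching map through a closed set $\sigma$ with $|\sigma|<\nu$. For each of its $I$-cells $e$, let $s(e)$ consist of $\sigma$ and the earlier $I$-cells of the same $\Lambda$-cell. Call a closed set \emph{full} if it contains all or none of the $I$-cells of each $\Lambda$-cell. For full sets $S$ in $W$ and $S'$ in $W'$, the morphisms $Z_{S\cap E}\to W_S$ and $Z_{S'\cap E'}\to W'_{S'}$ are relative $\Lambda$-cell complexes, hence $\cC$-trivial. In each of $W$ and $W'$, the full sets of size less than $\nu$ form a $\nu$-directed family covering the cells, and the corresponding subcomplexes are $\nu$-compact.

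Choose such a set $S_0$ containing the given cells. By compactness we can choose alternately such sets
\[
S'_n\supseteq S'_{n-1}\cup(S_n\cap E'),\qquad S_{n+1}\supseteq S_n\cup(S'_n\cap E'),
\]
where $S'_{-1}=\emptyset$, together with morphisms $t_n:W_{S_n}\to W'_{S'_n}$ and $q_n:W'_{S'_n}\to W_{S_{n+1}}$ covering $t$ and $q$. We require that $t_n$ and $q_n$ be compatible with $t_{n-1}$ and $q_{n-1}$, that they restrict to the canonical morphisms on $Z_{S_n\cap E'}$ and $Z_{S'_n\cap E'}$, and that $q_nt_n$ be the canonical morphism. At each step these are finitely many equations between morphisms out of $\nu$-compact objects. They hold in $W'$ or $W$, so they hold after enlarging the set being chosen.

Let $S$ and $S'$ be the unions. Then $S\cap E'=S'\cap E'$, and $Z_{S\cap E'}\to W_S$ is a retract of $Z_{S\cap E'}\to W'_{S'}$. So it is $\cC$-trivial. By two out of three, $S\cap E$ is the required set.
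\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cofgen}]
Let $K$ be a set of representatives for the $\cC$-trivial $\nu$-extensions whose domains are $\nu$-extensions of $\emptyset$. Let $Z_{E'}\to Z$ be as in Lemma \ref{lemma:cardinality}, and choose $S$ as there, containing a cell outside $E'$. Then $Z_{E'}\to Z_{E'\cup S}$ is a pushout of a member of $K$, and $Z_{E'\cup S}\to Z$ is again $\cC$-trivial. Iterating transfinitely shows that $Z_{E'}\to Z$ is a relative $K$-cell complex.

Let $A\to B$ be any $\cC$-trivial cofibration. Choose a trivial fibration $A'\to A$ with $A'$ a complex on $\emptyset$, and factor $A'\to B$ as a relative $I$-cell complex $A'\to B'$ followed by a trivial fibration. Then $A\to B$ is a retract of $A'\to B'$, which has the form just considered by Lemma \ref{lemma:descent}(1). So the $\cC$-fibrations are $\inj(J\cup K)$.

The domains of $J\cup K$ are compact. A chain of cofibrations is a retract of a chain of relative $I$-cell complexes with the same first term; see the proof of \cite[Proposition 2.1.16]{Hov99}. This gives the smallness required in Definition \ref{defn:semi}.
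\end{proof}

\section{Applications}\label{sec:applications}

We begin with proper classes of morphisms, where Theorem \ref{main} says something new about combinatorial model categories. We then consider categories that are not locally presentable.

\subsection{Homotopy epimorphisms}

A morphism is a \emph{homotopy epimorphism} if, after replacing it by a cofibration $X\to Z$ between cofibrant objects, the codiagonal $Z\amalg_XZ\to Z$ is a weak equivalence. Equivalently, for each fibrant $W$, the map $\map(Z,W)\to\map(X,W)$ is an equivalence onto a union of components. Examples are plus constructions of spaces, derived localizations of dg-algebras, and Dwyer--Kan localizations of simplicial categories.

Freyd and Kelly \cite{FK72} showed that, in suitable categories, the objects orthogonal to a set of morphisms and a class of epimorphisms form a reflective subcategory. See also \cite{AHS09}. Here is a counterpart for semi-model structures.

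\begin{corollary}\label{cor:epi}
Suppose $\M$ satisfies $(\dagger)$, as it does if it is combinatorial. Let $\cC$ be the union of a bounded class and an arbitrary class of homotopy epimorphisms. Then the semi-model category $\LC$ exists and has the universal property of Theorem \ref{main}. It is a model category if $\M$ is a left proper model category.
\end{corollary}

\begin{proof}
It suffices to find a bounded class with the same local objects. Take $\nu$ from Lemma \ref{lemma:cardinality} for the empty set of morphisms, whose local equivalences are the weak equivalences. Represent a homotopy epimorphism by $X=Z_{E'}\to Z$, where $Z$ is a $\nu$-good complex on $\emptyset$ with cells $E$. Then $Z\amalg_XZ$ is a $\nu$-good complex with cells $E\amalg_{E'}E$, and the inclusion of the first copy of $Z$ is a weak equivalence.

Start from a cell $e\in E\setminus E'$. Alternate $\omega$ times between applying Lemma \ref{lemma:cardinality} to this inclusion and closing under the exchange of the two copies of $E$. By F2, the union gives a closed set $S\subseteq E$, with $e\in S$ and $|S|<\nu$, such that $Z_S\to Z_S\amalg_{Z_{S\cap E'}}Z_S$ is a weak equivalence. So $Z_{S\cap E'}\to Z_S$ is a homotopy epimorphism, and hence so is its pushout $X\to Z_{E'\cup S}$.

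The description by components shows that homotopy epimorphisms are closed under transfinite composition. It also shows that $h$ is one whenever $g$ and $hg$ are. So we can repeat the construction with $Z_{E'\cup S}\to Z$, and continue transfinitely. This writes $X\to Z$ as a transfinite composition of $\nu$-extensions that are homotopy epimorphisms. Applying $\map(-,W)$ gives a decreasing chain of unions of components. Hence $W$ is local for $X\to Z$ if and only if it is local for every step. All these steps together form a bounded class.
\end{proof}

\subsection{Spaces and dg-categories}

\begin{example}\label{ex:spaces}
Let $\M$ be simplicial sets. Consider all pairs $(G,g)$, where $G$ is a group and $g\in G$ is killed by every homomorphism $G\to\ZZ$. Let $\cC$ consist of $\partial\Delta^3\to\Delta^3$ and the maps $BG\to BG\cup_ge^2$ that attach a $2$-cell along $g$. Each has one cell, so $\LC$ exists as a model category.

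A Kan complex $W$ is local for $\partial\Delta^3\to\Delta^3$ exactly when it is a $1$-type. In that case the space of extensions of a map $BG\to W$ over the $2$-cell is contractible if the map kills $g$, and empty otherwise. So the local objects are the $1$-types whose fundamental groups embed in powers of $\ZZ$.

If there are no measurable cardinals, this is not the localization at any set. The argument uses the groups of Casacuberta, Scevenels and Smith \cite{CSS05}. For uncountable regular $\mu$, let $A$ be the quotient of $\ZZ^\mu$ by the sequences of bounded support. By \L{}o\'s's theorem, a homomorphism $\ZZ^\mu\to\ZZ$ that vanishes on finitely supported sequences is zero \cite[Chapter III]{EM02}. So $BA$ is not local. But $A=\colim_{\alpha<\mu}\ZZ^{\mu\setminus\alpha}$, so each subgroup of size less than $\mu$ embeds in a power of $\ZZ$. Thus $BA$ is a $\mu$-filtered colimit of local objects. The objects injective with respect to a set of maps are closed under $\mu$-filtered colimits for large $\mu$. Hence $\LC$ is neither cofibrantly generated nor a localization at a set.
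\end{example}

\begin{example}
Tabuada's model category of small dg-categories over a commutative ring is combinatorial, but in general not left proper; see \cite[Section 5]{BW}. Let $x$ be an object of a cofibrant dg-category $\mathcal{A}$. The Drinfeld quotient of $\mathcal{A}$ by $x$ freely adjoins a morphism $h:x\to x$ with $dh=1_x$. This attaches a single cell, however large $\mathcal{A}$ is. So Theorem \ref{main} gives a semi-model localization at any class of such quotients, together with any further set of dg-functors.
\end{example}

\subsection{Algebras over operads and diagrams of model categories}

Several topological applications in \cite{BW} require a locally presentable model of spaces, while \cite[Theorem B]{Car22} requires cofibrations of algebras to be effective monomorphisms. Neither is needed in the next example.

\begin{example}
Let $\mathcal{V}$ be a cofibrantly generated symmetric monoidal model category in which the domains of the generating cofibrations are finite relative to cofibrations, such as compactly generated spaces. Let $P$ be a $\Sigma$-cofibrant operad whose algebras carry the transferred cofibrantly generated semi-model structure. The forgetful functor preserves colimits of chains, and it takes cofibrations between cofibrant algebras to cofibrations \cite[Proposition 12.3.2]{Fre09}. By adjunction, the domains of the generating cofibrations of $P$-algebras are finite. So $P$-algebras can be localized at every bounded class.
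\end{example}

\begin{example}
Consider the left Quillen functors $\mathrm{Top}\leftarrow\mathrm{sSet}\to\mathrm{Cat}$ given by geometric realization and the fundamental category $\tau_1$, where $\mathrm{Cat}$ has its canonical model structure. Let $\M$ be the category of sections: triples $(K,X,\mathcal{A})$ with morphisms $|K|\to X$ and $\tau_1K\to\mathcal{A}$. Give it the projective model structure, generated by the free sections on the usual generators. Colimits are computed objectwise, and cofibrations are objectwise cofibrations. So the domains of $I$ are finite, and Theorem \ref{main} applies.

This category is not locally presentable, because its slice over $(\emptyset,\ast,\emptyset)$ is $\mathrm{Top}$. It is not cellular, because the cofibration of $\mathrm{Cat}$ that identifies two parallel arrows is not a monomorphism. Theorem \ref{main} applies in the same way to any small diagram of left Quillen functors between cofibrantly generated model categories whose generators have domains that are finite relative to cofibrations.
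\end{example}

\subsection{A localization at two morphisms that is not cofibrantly generated}

The extra compactness hypotheses in Theorem \ref{main}(b) cannot simply be omitted. The idea of using trivial model structures together with the failure of Vop\v{e}nka's principle is taken from Rosick\'y \cite{Ros09}.

\begin{example}\label{ex:graphs}
Suppose Vop\v{e}nka's principle fails. Then there is a proper class of graphs $G_i$ with no homomorphisms among them other than identities \cite[Chapter 6]{AR94}. Since graphs embed fully into connected graphs \cite{PT80}, we may take each $G_i$ to be connected with at least two vertices.

Let $\M$ be the category of sets $X$ with two binary relations $\rho,\rho'$ and a subset $P$, such that $P$ contains the image of every homomorphism $G_i\to(X,\rho)$. It is reflective in the category of all such relational structures, and the reflection only enlarges $P$. So $\M$ is bicomplete, and the underlying set functor preserves colimits. Give $\M$ the model structure whose weak equivalences are the isomorphisms. It is cofibrantly generated, with $J=\emptyset$ and with $I$ consisting of five morphisms that test for surjectivity, injectivity, and reflection of $\rho$, $\rho'$ and $P$. Their domains are sets of at most two points with empty relations, so they are compact.

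Let $\cC$ consist of the two morphisms between finitely generated structures that impose $\rho'\subseteq\rho$ and $|P|\le1$. The local objects are the structures satisfying these two conditions. By Theorem \ref{main}, $\LC$ is a model category.

Let $Y_i$ be the disjoint union of the terminal object $\ast$ and the vertices of $G_i$, where $\rho'$ is the edge relation on $G_i$, and $\rho$ and $P$ are empty there. The inclusion $p_i:\ast\to Y_i$ is a local equivalence. Indeed, a morphism from $Y_i$ to a local object sends $G_i$ into $P$, so it is constant. As $p_i$ is not an isomorphism, it is not a $\cC$-fibration.

However, $p_i$ lifts against every local equivalence $A\to B$ with $|B|<|G_i|$. Given a lifting problem, let $H\subsetneq G_i$ be the subgraph induced on the vertices hit by $B$. Let $W=\ast\amalg H$, with $\rho=\rho'$ the edge relation on $H$, and $P=\{\ast\}$. No $G_j$ maps to $H$, so $W$ is a local object of $\M$. The morphism $B\to W$ induced by $B\to Y_i$ agrees on $A$ with the constant morphism to $\ast$. So the two are equal, $H$ is empty, and the lift exists. The sizes of the $G_i$ are unbounded, so $\LC$ is not cofibrantly generated.
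\end{example}

\subsection{Further questions}

We do not know whether compactness in Theorem \ref{main} can be weakened to the smallness that is already part of cofibrant generation. For a set of morphisms in a model category, Remark \ref{rem:nocompact} supplies local replacements, but our proof of Lemma \ref{lemma:key} depends on Lemma \ref{lemma:descent}. We also do not know whether the method extends to accessible semi-model categories, where one would first need a substitute for counting cells.

\end{document}
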